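\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}

\title{Fano varieties with no Calabi--Yau fibred mirror}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct Fano varieties with no Laurent polynomial mirror satisfying the Calabi--Yau condition. The first is a threefold with canonical quotient singularities. For every non-zero quantum parameter, the differential equation of its regularized quantum period has order $22$, which is too large for a family of K3 surfaces. The second is a fourfold with terminal quotient singularities. For every transcendental quantum parameter, its regularized quantum period is not a period of any family of Calabi--Yau threefolds. Both are explicit toric hypersurfaces of Picard rank two, and in both the obstruction comes from cubic fourfolds.
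\end{abstract}

\maketitle

\section{Introduction}
In this paper, we show that the expected correspondence between Fano varieties and Laurent polynomials with Calabi--Yau fibres fails for the Fano varieties of the minimal model program. A Laurent polynomial is \emph{mirror} to a Fano variety if its classical period is the regularized quantum period of the variety. Kalashnikov's superpotential for flag varieties \cite{Kal} is one of many constructions guided by the expectation that every Fano variety has such a mirror. The fibres of the mirror should themselves be mirror to anticanonical sections. One therefore asks that they compactify to Calabi--Yau varieties; this is the \emph{Calabi--Yau condition} \cite{Prz,KP}.

Let $X_3$ be the hypersurface
\[z_1^2+z_2^2z_4+z_3^2z_5=0\]
in the toric fourfold with weight matrix
\[\begin{pmatrix}1&1&1&0&0&0\\0&-4&-5&8&10&7\end{pmatrix}\]
and stability condition $(1,16)$. Let $X_4$ be the hypersurface
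\[z_1^2z_5z_7+z_1z_2^2+z_2z_3^2z_7+z_3z_4^2+z_4z_5^2+z_6^3z_7=0\]
in the toric fivefold with weight matrix
\[\begin{pmatrix}1&1&1&1&1&1&0\\-5&2&-7&3&-2&-4&11\end{pmatrix}\]
and stability condition $(3,-1)$. Both have Picard rank two, so their regularized quantum periods $\widehat G(t,q)$ depend on one quantum parameter $q$. The usual one-variable period is the case $q=1$. Our main results are the following.

\begin{thm}\label{thm:three}
The variety $X_3$ is a Fano threefold with canonical quotient singularities. For every $q\in\CC^*$, the minimal differential operator of $\widehat G_{X_3}(t,q)$ over $\CC(t)$ has order $22$, and this series is not a period of any family of surfaces of geometric genus one.

In particular, $X_3$ has no Laurent polynomial mirror satisfying the Calabi--Yau condition, and none whose Newton polytope has only one interior lattice point.
\end{thm}

\begin{thm}\label{thm:four}
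The variety $X_4$ is a Fano fourfold with terminal quotient singularities. For every transcendental $q\in\CC^*$, the series $\widehat G_{X_4}(t,q)$ is not a period of any family of Calabi--Yau threefolds.

In particular, for these $q$, the variety $X_4$ has no Laurent polynomial mirror satisfying the Calabi--Yau condition.
\end{thm}

The Laurent polynomials may have arbitrary complex coefficients, and need not be maximally mutable or come from a toric degeneration. The obstruction uses only the quantum period. It applies equally to Calabi--Yau fibrations over the line whose total space contains no torus.

Two questions are not settled here. Our varieties are singular, so we do not disprove the conjecture for smooth Fano varieties. We also do not exclude Laurent polynomials with the correct period whose fibres are, for example, of general type with large geometric genus.

\paragraph{\emph{Plan of the paper}}
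In \S\ref{sec:summary} we describe earlier work and the idea of the proofs. In \S\ref{sec:periods} we collect the facts we need about periods. In \S\ref{sec:construction} we determine the singularities and quantum periods of $X_3$ and $X_4$. Theorem \ref{thm:three} is proved in \S\ref{sec:cubic}, and Theorem \ref{thm:four} in \S\ref{sec:degen}. In \S\ref{sec:examples} we look at the limit $q=0$, where mirrors do exist.

\section{Summary and context}\label{sec:summary}
Przyjalkowski \cite{Prz} conjectured that every smooth Fano variety has a Laurent polynomial mirror which satisfies the Calabi--Yau condition and comes from a toric degeneration; see \cite{KP} for a survey. Laurent polynomial mirrors are known for smooth Fano threefolds \cite{CCGK,KP}, for Grassmannians \cite{MR}, and for smooth well formed Fano weighted complete intersections \cite{PS}. For flag varieties, the conjectures of \cite{BCKS,Kal} were followed by the results of \cite{Chow,LRYZ}.

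The Fano classification program extends the correspondence to terminal Fano varieties. The precise conjecture in \cite{CKPT} is restricted to those with a toric degeneration. Without such a degeneration the known constructions usually break down, but this does not show that there is no mirror. Corti--Gugiatti \cite{CG}, for instance, found mirrors for certain log del Pezzo surfaces with no toric degeneration. Those surfaces have worse than canonical singularities, and the fibres of the mirrors have higher genus. Our theorems show that, for Calabi--Yau fibres, some restriction is needed even in the terminal case.

Our obstruction compares two numbers. The primitive cohomology of a cubic fourfold has Hodge numbers $(1,20,1)$ and rank $22$. The transcendental cohomology of a projective K3 surface has rank at most $21$. This comparison is familiar from the rationality problem for cubic fourfolds \cite{Has,KKPY}. We choose $X_3$ and $X_4$ so that transposing an exponent matrix, as in Berglund--H\"ubsch \cite{BH}, gives a cubic in six variables. Cubics of higher dimension as substitutes for Calabi--Yau mirrors appear in \cite{BB}, and hypergeometric families of cubic fourfolds in \cite{RRV}.

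For $X_3$, we show that the quantum period solves the Picard--Fuchs equation of a pencil of cubic fourfolds. We then write down $22$ independent solutions, using the Gamma series of \cite{GKZ} with values in orbifold cohomology, as in \cite{BHo}.

For $X_4$, the number $22$ appears only in the limit $t\to\infty$. A Calabi--Yau mirror would have a type II degeneration there, with $22$ independent leading coefficients. We show that these coefficients come from a surface of geometric genus one. For Tyurin degenerations the role of this surface is explained in \cite{DHT}. Hassfeld--Monnee--Weigand--Wiesner \cite{HMWW} note the resulting rank bound, and predict it for all type II degenerations. We prove the version we need using minimal models of degenerations, in the manner of \cite{KLSV}.

\section{Quantum periods and classical periods}\label{sec:periods}
\subsection{Definitions}
Let $X$ be a Fano orbifold of Picard rank two. For a curve class $\beta$, write $d=-K_X\cdot\beta$, and let $j$ be its degree against a fixed second divisor class. The \emph{regularized quantum period} is
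\[\widehat G_X(t,q)=1+\sum_{\beta}d!\,\langle\tau_{d-2}(\mathrm{pt})\rangle_{0,1,\beta}\;t^dq^j,\]
where the marked point is untwisted. Without the factors $d!$, this is the coefficient of the unit class in the small J function.

\begin{mydef}
A \emph{Laurent polynomial mirror} of $X$ at $q$ is a complex Laurent polynomial $f$ in $\dim X$ variables, with the origin in the interior of its Newton polytope, such that
\[\sum_{d\geq0}\mathrm{const}(f^d)\,t^d=\widehat G_X(t,q).\]
The left hand side is the \emph{classical period} of $f$.
\end{mydef}

We call a connected smooth projective variety \emph{Calabi--Yau} if it has Kodaira dimension zero and geometric genus one. This includes all resolutions of projective varieties with canonical singularities and trivial canonical class. We say that $f$ satisfies the \emph{Calabi--Yau condition} if its general fibre is birational to a Calabi--Yau variety.

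\begin{mydef}
Let $\mathcal Y\to U$ be a smooth projective family of $m$-folds over a Zariski open subset of the $t$-line. A \emph{period} of the family is a function $\int_\gamma\omega$, where $\omega$ is an algebraic family of holomorphic $m$-forms and $\gamma$ is a locally constant class in $H_m(Y_t,\CC)$.
\end{mydef}

\subsection{Three standard facts}
\begin{lem}\label{lem:laurent}
Let $f$ be a Laurent polynomial in $n$ variables with the origin in the interior of its Newton polytope. Its classical period is a period of a family of smooth compactifications of the fibres $f=1/t$. The corresponding form is non-zero on every component of a general fibre.
\end{lem}
\begin{proof}
Choose a smooth projective compactification $Z$ of $(\CC^*)^n$ on which $f$ is a morphism to $\PP^1$. The invariant volume form $\Omega$ has at most simple poles on $Z$, and only along divisors that define toric valuations. By the hypothesis, $f$ has a pole along each of these. So for general $t$, the only pole of $\Omega/(1-tf)$ is a simple pole along $Y_t=f^{-1}(1/t)$. Its residue is holomorphic, and non-zero on every component.

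Up to a constant, the classical period is the integral of $\Omega/(1-tf)$ over the compact torus. The map $H^n(Z,\QQ)\to H^n((\CC^*)^n,\QQ)$ is zero, since the two sides have weights $n$ and $2n$. The compact torus is therefore rationally null-homologous in $Z$. By the Gysin sequence it is a tube over a class in $H_{n-1}(Y_t,\QQ)$.
\end{proof}

\begin{lem}\label{lem:irr}
Consider the cohomology, in a fixed degree, of a smooth projective family over a smooth connected quasi-projective variety. Suppose that the smallest non-zero step of the Hodge filtration has rank one, and let $\omega$ be a non-zero algebraic section of it. Then the subconnection generated by $\omega$ has irreducible monodromy.
\end{lem}
\begin{proof}
By \cite[1.12--1.13]{Del}, the complex local system is a direct sum of irreducible local systems, each of which is a complex subvariation of Hodge structure. The rank one step lies in a single summand, and $\omega$ generates that summand.
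\end{proof}

In particular, a differential operator with rational coefficients which kills one non-zero period of $\omega$ kills $\omega$.

\begin{lem}\label{lem:surface}
If $S$ is a connected smooth projective surface with $p_g=1$, then the transcendental part of $H^2(S,\QQ)$ has dimension at most $21$.
\end{lem}
\begin{proof}
We may assume that $S$ is minimal, so $K_S^2\geq0$. Noether's formula gives $b_2=22-8h^{1,0}-K_S^2\leq22$, and there is an ample class.
\end{proof}

\section{Construction of the Fano varieties}\label{sec:construction}
\subsection{Notation}
We treat $X_3$ and $X_4$ together. Let $L=\ZZ^2$ be the cocharacter lattice of the torus by which we divide, with coordinates $(a,j)$. The columns of the weight matrix are linear forms $k_v$ on $L$. Let $e$ be the weight of the equation, and let $d=\sum_vk_v-e$ be the anticanonical weight. Thus
\[X_3:\ e=2a,\ d=a+16j,\qquad\qquad X_4:\ e=d=3a-j.\]
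In both cases the stability condition is $d$. The unstable loci are
\begin{align*}
X_3:&\quad\{z_1=z_2=z_3=0\}\cup\{z_4=z_5=z_6=0\},\\
X_4:&\quad\{z_1=z_3=z_5=z_6=0\}\cup\{z_2=z_4=z_7=0\}.
\end{align*}

We single out six monomials $m_1,\dots,m_6$. For $X_3$ they are
\[z_1^2,\quad z_2^2z_4,\quad z_3^2z_5,\quad z_1z_4^2,\quad z_2z_5^2,\quad z_3z_6^3.\]
For $X_4$ they are the terms of the equation, in order. The first three have weight $e$, the last three have weight $d$, and their product is $\prod_vz_v^3$.

Let $\alpha_v\in\ZZ^6$ list the exponents of $z_v$ in $m_1,\dots,m_6$. The monomials $x^{\alpha_v}$ are cubic:
\begin{align*}
X_3:&\quad x_1^2x_4,\ x_2^2x_5,\ x_3^2x_6,\ x_2x_4^2,\ x_3x_5^2,\ x_6^3,\\
X_4:&\quad x_1^2x_2,\ x_2^2x_3,\ x_3^2x_4,\ x_4^2x_5,\ x_5^2x_1,\ x_6^3,\ x_1x_3x_6.
\end{align*}
Writing $\delta(e,d)=(e,e,e,d,d,d)$, we have
\begin{equation}\label{eq:rel}
\sum_vk_v\alpha_v=\delta(e,d).
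\end{equation}
The vectors $\alpha_1,\dots,\alpha_6$ are linearly independent. So every complex solution $(k,e,d)$ of \eqref{eq:rel}, with $e=d$ in the case of $X_4$, comes from $L_\CC$.

\subsection{Singularities}
\begin{prop}\label{prop:sing}
Both $X_3$ and $X_4$ are quasi-smooth Fano varieties of Picard rank two. Every twisted sector of $X_3$ has age at least one, and every twisted sector of $X_4$ has age greater than one. Hence $X_3$ is canonical and $X_4$ is terminal.
\end{prop}
\begin{proof}
For $X_3$, the partial derivatives of the equation include $2z_1$, $z_2^2$ and $z_3^2$, so singular points are unstable.

For $X_4$, first fix $z_7\neq0$. After rescaling $z_1,\dots,z_6$, the equation is the sum of $z_6^3$ and the smooth Klein cubic in $z_1,\dots,z_5$. Its only critical point has $z_1=\dots=z_6=0$, and is unstable. If $z_7=0$, the derivatives in $z_1$ and $z_3$ are $z_2^2$ and $z_4^2$, so singular points are again unstable.

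Thus both hypersurfaces are quasi-smooth. They are ample divisors, so they have Picard rank two by the Lefschetz theorem.

Let $\exp(2\pi i\lambda)\neq1$, with $\lambda\in L_\QQ$, fix a stable point of the affine hypersurface. Write $\{\cdot\}$ for the fractional part. Set $\mu_v=\{k_v(\lambda)\}$, $\bar e=\{e(\lambda)\}$ and $\bar d=\{d(\lambda)\}$. The normal direction has weight $e$, so the age is $\sum_v\mu_v-\bar e$. Consider
\[w=\sum_v\mu_v\alpha_v-\delta(\bar e,\bar d).\]
By \eqref{eq:rel} its entries are integers. They are greater than $-1$, hence non-negative. Let $|w|$ be their sum. Then $|w|/3=\sum_v\mu_v-\bar e-\bar d$ is an integer, because $\sum_vk_v=e+d$, and
\[\mathrm{age}=|w|/3+\bar d.\]

If $w=0$, then $\mu_v=k_v(\lambda')$ for some $\lambda'\in L_\QQ$. A stable point has two non-zero coordinates with independent weights, and $\mu_v$ vanishes for both. So $\mu=0$, which is impossible since the torus acts faithfully. The age is therefore at least one.

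Suppose that the age is one on $X_4$. Then $\bar e=\bar d=0$, and $x^w$ is a cubic monomial with $w=\sum\mu_v\alpha_v$ and $\sum\mu_v=1$. At least two of the $\mu_v$ are non-zero, and the corresponding $x^{\alpha_v}$ involve at most three variables in total. The only possibilities are the pairs
\[\{x_i^2x_{i+1},\,x_{i+1}^2x_{i+2}\},\qquad\{x_i^2x_{i+1},\,x_6^3\},\qquad\{x_1x_3x_6,\,x_6^3\},\]
with $i$ taken modulo $5$. In each pair some variable occurs in only one monomial, with exponent one. The corresponding $\mu_v$ is then an integer, a contradiction.

In particular there are no quasi-reflections. So $-K_X$ is the ample class $d$, and the last claim is the Reid--Tai criterion.
\end{proof}

\subsection{The quantum periods}
Define a meromorphic function on $L_\CC$ and a power series by
\[c=\frac{\Gamma(1+d)\,\Gamma(1+e)}{\prod_v\Gamma(1+k_v)},\qquad F(t,q)=\sum_{\ell\in L,\ \text{all }k_v(\ell)\geq0}c(\ell)\,t^{d(\ell)}q^{j(\ell)}.\]
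The series converges for small $t$, locally uniformly in $q$.

\begin{prop}\label{prop:period}
We have
\[\widehat G_{X_3}(t,q)=\frac1{1+2t}\,F\Big(\frac t{1+2t},q\Big),\qquad\widehat G_{X_4}(t,q)=F(t,q).\]
\end{prop}
\begin{proof}
We use Wang's mirror theorem \cite[Theorem 1.1]{Wang}. It holds for quasi-smooth complete intersections in proper toric Deligne--Mumford stacks, with no convexity hypothesis. It states that an explicit series $I=1+\sum_{\beta\neq0}t^{d(\beta)}q^{j(\beta)}I_\beta(z)$ equals the J function evaluated at the part of $zI-z$ with non-negative powers of $z$. Here $\beta\in L_\QQ$ runs over quasimap degrees, and $d(\beta)>0$.

We need three properties of $I_\beta$, which can be read off from its formula.
\begin{enumerate}
\item It is homogeneous of degree $-d(\beta)$ for the age grading, with $\deg z=1$.
\item It is supported where $z_v=0$ for all $v$ with $k_v(\beta)\notin\ZZ_{\geq0}$.
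\item If there is no such $v$, its unit coefficient is $z^{-d}\,e!/\prod_vk_v!$.
\end{enumerate}
By (1), the coefficients of $z^m$ in $I-1$ with $m\geq-1$ have degree less than one. By Proposition \ref{prop:sing}, they are multiples of the unit. By (2) and (3), they come from classes $\ell\in L$ with all $k_v\geq0$ and $d=1$.

For $X_4$ there is no such class, so $I=J$. For $X_3$ there is only $(a,j)=(1,0)$, so $I=\exp(2t/z)J$ by the string equation. Taking unit coefficients and regularizing gives the result.
\end{proof}

\section{Comparison with a pencil of cubic fourfolds}\label{sec:cubic}
In this section $X=X_3$. Fix $q\in\CC^*$ and a logarithm of $q$. Put $s=q^{1/7}$ and $u=1/t$, and consider
\[g=x_1^2x_4+x_2^2x_5+x_3^2x_6+x_2x_4^2+x_3x_5^2+sx_6^3-x_1x_2x_3-u\,x_4x_5x_6.\]

\begin{lem}
For general $u$, the cubic fourfold $g=0$ is smooth.
\end{lem}
\begin{proof}
By Bertini's theorem, a singular point has $x_4x_5x_6=0$. The equations $x_i\partial_ig=0$ say that the values of the first six terms of $g$ solve \eqref{eq:rel} with $d=0$. These values are therefore a multiple of $(-16,-20,-21,8,10,7)$. One of them vanishes, so all do. In particular $x_6=x_3x_5=0$.

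The derivatives $\partial_5g,\partial_3g,\partial_6g,\partial_2g,\partial_4g$ now show in turn that $x_2,x_5,x_3,x_4,x_1$ vanish.
\end{proof}

Let $\mathcal H$ be the primitive middle de Rham cohomology of the pencil. It has dimension $22$ over $\CC(u)$. We use its Griffiths--Dwork description \cite{Gri,Katz}. Write $\one=(1,\dots,1)$. Then $\mathcal H$ is spanned by the forms $x^{m-\one}dx$, for $m\in\ZZ_{>0}^6$ with $3\mid\sum m_i$, modulo the forms $(\partial_ih+h\,\partial_ig)\,dx$. The Gauss--Manin connection is $\partial_u-x_4x_5x_6$, and the class $\omega=dx$ spans $H^{3,1}$.

\subsection{Formal solutions}
Let $\gamma\in L_\QQ$. With $\eps$ a variable in $L_\CC$, define
\[R_\gamma=\CC[\eps]\Big/\Big(\prod_{v\leq3,\ k_v(\gamma)\in\ZZ}k_v(\eps),\ \prod_{v\geq4,\ k_v(\gamma)\in\ZZ}k_v(\eps)\Big).\]
This is a finite-dimensional graded ring. Let $\kappa_\gamma$ be the product of those of the two forms $d(\eps),e(\eps)$ which are integral at $\gamma$. For $\lambda\in\gamma+L$, the function $\kappa_\gamma\,c(\lambda+\eps)$ is holomorphic at $\eps=0$, so it defines an element of $R_\gamma$. Set
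\[F_\gamma=\sum_{\lambda\in\gamma+L}\kappa_\gamma\,c(\lambda+\eps)\,t^{d(\lambda+\eps)}q^{j(\lambda+\eps)}.\]

\begin{lem}\label{lem:sol}
Only terms with $a,j\geq0$ contribute to $F_\gamma$. Every differential operator over $\CC(t)$ that kills $\omega$ kills $tF_\gamma$.
\end{lem}
\begin{proof}
If $k_v(\lambda)$ is a negative integer, the term is divisible by $k_v(\eps)$. If $j<0$, then $k_4,k_5,k_6$ are negative. If $j\geq0>a$, then $k_1,k_2,k_3$ are negative. In both cases the term vanishes in $R_\gamma$.

Embed $L_\CC$ in $\CC^8$ by $(k_1,\dots,k_6,e,d)$, and on $\CC^8$ put
\[T=\frac{\Gamma(1+d)\Gamma(1+e)}{\prod_v\Gamma(1+k_v)}\,s^{k_6}u^{-d-1}.\]
For $m\in\ZZ^6$, let $\Pi_m$ be the sum of $\kappa_\gamma T(\lambda+\eps)$ over those $\lambda=(k,e,d)\in\gamma+\ZZ^8$ with
\begin{equation}\label{eq:m}
m+\sum_vk_v\alpha_v=\delta(e+1,d+1).
\end{equation}
These $\lambda$, if there are any, form a translate of $L$. As above, $a$ and $j$ are bounded below on the non-zero terms. So $\Pi_m$ is a well-defined element of $R_\gamma\otimes t^{d(\gamma)}\CC((t))[\log t]$. Moreover $\Pi_\one=tF_\gamma$.

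Lowering $k_v$ by one multiplies $T$ by $k_v$, or by $k_6/s$ when $v=6$. Raising $e$ by one multiplies it by $e+1$, and raising $d$ by one multiplies it by $(d+1)/u$. Write $g=\sum_\alpha g_\alpha x^\alpha$. Comparing term by term, the $i$th coordinate of \eqref{eq:m} gives
\[m_i\Pi_m+\sum_\alpha\alpha^{(i)}g_\alpha\Pi_{m+\alpha}=0,\]
where $\alpha^{(i)}$ is the $i$th entry of $\alpha$. In the same way, $\partial_u\Pi_m=-\Pi_{m+\delta(0,1)}$.

The first identity says that $x^{m-\one}dx\mapsto\Pi_m$ is well defined on $\mathcal H$. The second says that it commutes with differentiation.
\end{proof}

\begin{prop}\label{prop:22}
The components of the $F_\gamma$ span a complex vector space of dimension at least $22$.
\end{prop}
\begin{proof}
We also write $(a,j)$ for the coordinates of $\eps$. Consider the following $18$ values of $\gamma$.
\[
\begin{array}{l|l|l|l|l}
\gamma&i&R_\gamma&\kappa_\gamma&d(\gamma)\\\hline
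(4i/7,i/7)&1,\dots,6&\CC&1&20i/7\\
(5i/8,i/8)&1,2,3,5,6,7&\CC&1&21i/8\\
(5/2,1/2)&&\CC[j]/(j^2)&10j&21/2\\
(0,i/5)&1,\dots,4&\CC[a]/(a^2)&2a&16i/5\\
(0,1/2)&&\CC[a,j]/(a^2-4aj,\,j^2)&40aj&8
\end{array}
\]
In each row $\kappa_\gamma$ spans the top degree of $R_\gamma$. Hence $F_\gamma$ is $\kappa_\gamma$ times the scalar series
\[\sum_{\lambda\in\gamma+L,\ a,j\geq0}c(\lambda)\,t^{a+16j}q^j.\]
This series is non-zero. Indeed, the term with $5\leq a<6$ and $0<j<1$ has $c(\lambda)>0$, and no other term has the same power of $t$.

The first four rows give $17$ series whose exponents lie in distinct non-zero classes modulo $\ZZ$. The last row gives a non-zero element of $t^8\CC[[t]]$.

It remains to consider $\gamma=0$. Here
\[R_0=\CC[a,j]/\big(a(a-4j)(a-5j),\,j^3\big),\qquad\kappa_0=2a(a+16j).\]
We have $a^3j=9a^2j^2$ and $a^4=61a^2j^2$. Let $\int$ be the functional on the top degree with $\int a^2j^2=1/2$. Then
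\[\textstyle\int\kappa_0j^2=1,\qquad\int\kappa_0aj=25,\qquad\int\kappa_0a^2=205,\qquad\int\kappa_0d^2=1261.\]
Since $205\neq25^2$, multiplication by $\kappa_0$ is injective on linear forms.

Write $F_0=\kappa_0(S_0+S_1+S_2)$, where $S_i$ is the term of degree $i$ in $\eps$. The span of the components of $F_0$ then contains
\begin{align*}
S_0&=F=1+2t+\cdots,\\
S_1(-16,1)-F\log q&=18t+O(t^2),\\
S_1(1,0)&=F\log t+(\text{a power series}),\\
\textstyle\int\kappa_0S_2&=\tfrac{1261}2F\log^2t+(\text{lower powers of }\log t).
\end{align*}
In the second line there is no $\log t$, because $d(-16,1)=0$. The logarithmic derivative of $c$ in this direction is $0$ at the origin. At $(1,0)$, where $c=2$, it is $-32\cdot\frac32+57=9$.

These four series and the previous $18$ are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
The first claim is Proposition \ref{prop:sing}. By Lemma \ref{lem:sol} and Proposition \ref{prop:22}, the minimal operator of $\omega$ has order at least $22$. As $\dim\mathcal H=22$, equality holds. The operator is irreducible by Lemma \ref{lem:irr}, and it kills $tF\neq0$. So it is the minimal operator of $tF$. By Proposition \ref{prop:period}, the minimal operator of $\widehat G_{X_3}$ also has order $22$.

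In a family of surfaces, a holomorphic $2$-form and all its derivatives are orthogonal to the N\'eron--Severi group of the geometric generic fibre. If $p_g=1$, Lemma \ref{lem:surface} shows that every period satisfies an equation of order at most $21$. So $\widehat G_{X_3}$ is not such a period.

By Lemma \ref{lem:laurent}, the compactified general fibre of a Laurent polynomial mirror must therefore carry at least two independent holomorphic $2$-forms. This excludes the Calabi--Yau condition. Finally, for general coefficients the number of such forms is the number of interior lattice points of the Newton polytope \cite{Kho}, and it can only drop under specialization.
\end{proof}

\section{Degenerations of Calabi--Yau threefolds}\label{sec:degen}
\subsection{A rank bound}
\begin{prop}\label{prop:rank}
Let $\omega$ be an algebraic family of holomorphic $3$-forms on a family of Calabi--Yau threefolds $Y_t$ over a Zariski open subset of the $t$-line. Suppose that, as $t\to\infty$ in a sector,
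\[\int_\gamma\omega=\langle\gamma,\eta\rangle\log t+O(1)\qquad\text{for all }\gamma,\]
for some flat class $\eta\in H^3(Y_t,\CC)$. Then $\eta\in V\otimes\CC$ for a subspace $V\subset H^3(Y_t,\QQ)$ of dimension at most $21$.
\end{prop}
\begin{proof}
We may assume that $\eta\neq0$. After a finite base change, choose a projective semistable model $\mathcal Y\to C$ over an algebraic curve, with central fibre $Y_0$ over $t=\infty$. We use the limiting mixed Hodge structure on $H^3$, as in \cite[Chapter 11]{PeSt}. Let $N$ be the logarithm of the monodromy, and $W$ the weight filtration.

By the growth condition, $\omega$ extends to a section of the canonical extension of $F^3$, that is, to a section of $K_{\mathcal Y/C}$ near $Y_0$. Its limit $\omega_0$ satisfies $N^2\omega_0=0$, and $N\omega_0$ is a non-zero multiple of $\eta$.

The space $F^3$ is a line, so it has a single type $(3,r)$. The map $N^r$ is injective on it, and $N^{r+1}$ kills it. Thus $r=1$. Weights $5$ and $6$ would require a class of type $(3,2)$ or $(3,3)$, so they do not occur. By symmetry $W_1=0$.

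Let $V'\subset\mathrm{Gr}^W_4$ be the smallest rational Hodge substructure containing the class of $\omega_0$. It is simple, since $\mathrm{Gr}^W_4$ is polarizable and has $h^{3,1}=1$. Put $V=NV'\subset W_2$. Then $\eta\in V\otimes\CC$, and it remains to bound $\dim V'$.

By the weight spectral sequence, $\mathrm{Gr}^W_4$ is a subquotient of the direct sum of a Tate structure and the groups $H^2(S)(-1)$, where $S$ runs over the double surfaces of $Y_0$. The class of $\omega_0$ is represented by its residues $\Res_S\omega_0$, which are holomorphic $2$-forms. So $V'(1)$ embeds in the transcendental part of $H^2(S)$ for some $S$ with $\Res_S\omega_0\neq0$. By Lemma \ref{lem:surface}, it is enough to show that $p_g(S)\leq1$ for this $S$.

Shrink $C$ so that the divisor $E\sim K_{\mathcal Y/C}$ of $\omega$ is effective. It does not contain $S$. Run the minimal model program for $\mathcal Y$ over $C$. Flips exist by \cite{BCHM}, and terminal fourfold flips terminate by \cite[Theorem 5-1-15]{KMM}. Every contracted curve lies in the transform of $E$, so the resulting map $\mathcal Y\dashrightarrow\mathcal Y'$ is an isomorphism at the generic point of $S$. Each step is also negative for $K_{\mathcal Y}+Y_0$, so $(\mathcal Y',Y_0')$ is dlt.

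The general fibre of $\mathcal Y'$ is a minimal threefold of Kodaira dimension zero. Its canonical class is torsion by abundance \cite{Kaw}. Hence the transform of $E$ is vertical. It is also nef over $C$, so by Zariski's lemma it is a multiple of $Y_0'$ near $Y_0'$. Therefore $K_{\mathcal Y'}+Y_0'\sim_\QQ0$ near $Y_0'$.

The transform $S'$ of $S$ is a log canonical centre. By dlt adjunction \cite[\S4.2]{Kol}, it is normal and $K_{S'}+D\sim_\QQ0$ for some $D\geq0$. It follows that $p_g(S)\leq h^0(K_{S'})\leq1$.
\end{proof}

\subsection{The differential equations of the fourfold}
From now on $X=X_4$, and $q$ is a variable. Let $\mathcal I$ be the annihilator of $F$ in $\CC(t,q)\langle\partial_t,\partial_q\rangle$. Write $\theta=(\theta_t,\theta_q)=(t\partial_t,q\partial_q)$ and $y^\lambda=t^{d(\lambda)}q^{j(\lambda)}$. We regard polynomials on $L_\CC$ as polynomials in $\theta$, so that $P(\theta)y^\lambda=P(\lambda)y^\lambda$.

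\begin{lem}\label{lem:abc}
\begin{enumerate}
\item The ideal $\mathcal I$ has a formal solution $F\log^3t+\sum_{i=0}^2\phi_i\log^it$, with $\phi_i\in\CC[q^{\pm1},\log q][[t]]$.
\item For $|q|$ and $|t|^{-1}$ small, $\mathcal I$ has $22$ multivalued holomorphic solutions of the form
\begin{equation}\label{eq:shape}
t^{-1}\big(\Phi(q)\log t+O(1)\big)
\end{equation}
whose coefficients $\Phi$ are linearly independent over $\CC$.
\item Every solution of $\mathcal I$ which is a finite sum of terms $t^{-\rho}(\log t)^ih(q,t^{-1})$, with $\rho\in\QQ$ and $h$ holomorphic, has the form \eqref{eq:shape}.
\end{enumerate}
\end{lem}
\begin{proof}
Clear denominators, and separate monomials according to cosets of $L$. This shows that $\mathcal I$ is generated by operators $\sum_{m\in L}y^mP_m(\theta)$. For such an operator,
\begin{equation}\label{eq:rec}
\sum_mP_m(\lambda-m)\,c(\lambda-m)=0
\end{equation}
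holds for all $\lambda\in L$ with every $k_v(\lambda)$ large. These points are Zariski dense in $L_\CC$, and the left hand side divided by $c(\lambda)$ is a rational function. So \eqref{eq:rec} is an identity of meromorphic functions. Consequently these operators formally kill $\sum_{\lambda\in\gamma+L}c(\lambda+\eps)y^{\lambda+\eps}$, for every $\gamma$.

(1) The cohomology ring of the ambient toric fivefold is
\[R=\CC[\eps]/(k_1k_3k_5k_6,\ k_2k_4k_7).\]
Let $\int$ be integration over this fivefold. Then $\int d(\eps)^5>0$, since $d$ is ample. Consider the solution
\[\sum_{\ell\in L}\int d(\eps)^2\,c(\ell+\eps)\,y^{\ell+\eps}.\]
A term vanishes unless one of $k_1,k_3,k_5,k_6$ and one of $k_2,k_4,k_7$ are non-negative at $\ell$. This forces $a\geq2|j|$, and so $d\geq5|j|$. Thus the sum lies in $\CC[q^{\pm1},\log q][[t]][\log t]$, and $c$ is holomorphic at each contributing $\ell$. The leading term in $\log t$ is $\frac16\big(\int d(\eps)^5\big)F\log^3t$.

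(2) Use the coordinates $d$ and $n=k_7=11j$. For $v\leq6$,
\[k_v=\frac{11d-\nu_vn}{33},\qquad(\nu_1,\dots,\nu_6)=(14,-7,20,-10,5,11).\]
The lattice $L$ has index $33$ in $\ZZ^2$, and meets the line $d=0$ where $33\mid n$. For $r\in\ZZ/33$, and a scalar variable $\eps$, define the solution
\[\psi_r=\sum_{(d,n)\in(-1,r)+L}\Res_{\eps=0}\ c(d+\eps,n)\,t^{d+\eps}q^{n/11}.\]
Only terms with $n\geq0$ and $d\leq-1$ contribute.

On the circle $|\eps|=1/100$, Stirling's formula and the reflection formula give
\[\log|c(d+\eps,n)|=2d\log|d|-\sum_vk_v\log|k_v|+O(|d|+n).\]
Since $\sum_vk_v=2d$, the main term is continuous and homogeneous of degree one in $(d,n)$. So it is also $O(|d|+n)$, and $\psi_r$ converges for small $|q|$ and $|t|^{-1}$.

At $d=-1$ the numerator of $c$ is $\Gamma(\eps)^2=\eps^{-2}+\cdots$. Hence $\psi_r$ has the form \eqref{eq:shape}, with
\[\Phi_r=\sum_{n\geq0,\ n\equiv r\ (33)}\frac{q^{n/11}}{n!\,\prod_{v=1}^6\Gamma\big(1-\frac{11+\nu_vn}{33}\big)}.\]
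Every $\nu_v$ is $2$ modulo $3$. If $r\not\equiv2$ modulo $3$, no argument of $\Gamma$ is an integer, so $\Phi_r\neq0$. There are $22$ such residues $r$, and the corresponding $\Phi_r$ involve disjoint sets of powers of $q$.

(3) Comparing $c(a+1,j)$ with $c(a,j)$ shows that $\mathcal I$ contains
\[Q(\theta_t)-t^{-3}\prod_{v=1}^6k_v(\theta),\qquad Q(x)=(x+1)^2(x+2)^2(x+3)^2.\]
Let $t^{-\rho}p(q,\log t)$ be the term of a non-zero solution with the smallest $\rho$. It is killed by $Q(\theta_t)$. So $\rho\in\{1,2,3\}$, and $p$ has degree at most one in $\log t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:four}}
The first claim is Proposition \ref{prop:sing}. By Lemma \ref{lem:laurent}, the last claim follows from the second. So suppose that $q_0$ is transcendental, and that $F(t,q_0)$ is a period of a form $\omega$ on a family of Calabi--Yau threefolds.

We twice use a fact from linear algebra. If power series with coefficients in a field $k$ are linearly dependent over $k'(t)$, for an extension $k'$ of $k$, then they are linearly dependent over $k(t)$.

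\emph{Step 1: letting $q$ vary.} By Lemma \ref{lem:irr}, $\omega$ and $F(t,q_0)$ have the same minimal monic operator. It has coefficients in $\QQ(q_0)(t)$. As $q_0$ is transcendental, it is the value at $q_0$ of an operator $P\in\QQ(t,q)\langle\partial_t\rangle$ belonging to $\mathcal I$.

The family and the form are defined over a finitely generated $\QQ[q_0]$-algebra, and the equation $P\omega=0$ is an identity in algebraic de Rham cohomology. Spread out, extend scalars to $\CC$, and restrict to a general curve. We obtain:
\begin{itemize}
\item a smooth connected curve $B$ with an \'etale map $q:B\to\CC^*$;
\item a smooth projective family over a Zariski open set $U\subset B\times\CC^*$;
\item a family of $3$-forms $\omega$ whose minimal operator on each slice $\{b\}\times\CC^*$ is the value of $P$ at $q(b)$.
\end{itemize}
The fibres are Calabi--Yau, by invariance of plurigenera. Shrinking $B$, we may assume that $U$ contains punctured neighbourhoods of $B\times\{0\}$ and $B\times\{\infty\}$.

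\emph{Step 2: finding $F$ among the periods.} Let $N_0$ be the logarithm of the unipotent part of the monodromy on $H_3$ around $t=0$. Since $h^{3,0}=1$, the map $N_0^3$ has rank at most one.

On each slice, the formal solution of Lemma \ref{lem:abc}(1) solves $P$. It converges because $P$ has regular singularities, so it is a period. Applying $N_0^3$ to it gives a non-zero multiple of $F$. Thus the images of $N_0^3$ form a local system of rank one on $B$, and the period over a flat generator is
\[\sigma(b)\,F(t,q(b)).\]
Here $\sigma$ is a nowhere vanishing multivalued holomorphic function on $B$. Continuation around a loop multiplies it by a constant.

\emph{Step 3: finding all solutions among the periods.} Let $\mathcal P$ be the local system of periods of $\omega$ on $U$, and let $p$ be its rank. It is irreducible by Lemma \ref{lem:irr}, so it is spanned by the continuations of $\sigma F$. Hence $\sigma^{-1}\mathcal P$ consists of solutions of $\mathcal I$.

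The derivatives of $\omega$ span a space of dimension $p$ over $\CC(B)(t)$. Let $\mathcal M$ be the field of meromorphic functions on a small disc in $B$. Any $p+1$ partial derivatives of $\omega/\sigma$ are then linearly dependent over $\mathcal M(t)$. The same follows for $F$, first over $\mathcal M(t)$ and then over $\CC(q)(t)$. So $\mathcal I$ has at most $p$ independent solutions on any connected open set. We conclude that the local solutions of $\mathcal I$ on $U$ are exactly the periods of $\omega/\sigma$.

\emph{Step 4: the limit $t\to\infty$.} Choose a disc $\Delta\subset B$ on which $|q|$ is small, and trivialize the cohomology over the product of $\Delta$ with a sector at $t=\infty$. The Gauss--Manin connection is regular and quasi-unipotent, so Lemma \ref{lem:abc}(3) applies to all periods. There is therefore a holomorphic map $\eta:\Delta\to H^3(Y,\CC)$ with
\[\int_\gamma\frac{t\omega}{\sigma}=\langle\gamma,\eta(b)\rangle\log t+O(1).\]

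By Proposition \ref{prop:rank}, each $\eta(b)$ lies in the complexification of a rational subspace of dimension at most $21$. There are only countably many rational subspaces. One of them works for uncountably many $b$, and hence for all $b\in\Delta$ by the identity theorem. So the functions $\langle\gamma,\eta(b)\rangle$ span a space of dimension at most $21$.

By Step 3 and Lemma \ref{lem:abc}(2), they include $22$ linearly independent functions. This is a contradiction. \qed

\section{Examples}\label{sec:examples}
At $q=0$ both series are classical periods of familiar Laurent polynomials. The terms responsible for the obstruction begin only in high degree.

\begin{eg}
For $X_3$,
\[F=\sum_{a\geq5j\geq0}\frac{(a+16j)!\,(2a)!}{a!\,(a-4j)!\,(a-5j)!\,(8j)!\,(10j)!\,(7j)!}\,t^{a+16j}q^j.\]
At $q=0$ we get $\widehat G_{X_3}=(1-4t^2)^{-1/2}$, the classical period of $x+x^{-1}$. This is the mirror of the general fibre of the conic bundle $X_3\to\PP(8,10,7)$. The parameter $q$ first appears in degree $21$, and the order of the differential equation jumps from $1$ to $22$ as soon as $q\neq0$.
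\end{eg}

\begin{eg}
For $X_4$,
\[\widehat G_{X_4}=\sum_{a\geq7j\geq0}\frac{(3a-j)!^2\;t^{3a-j}q^j}{(a-5j)!\,(a+2j)!\,(a-7j)!\,(a+3j)!\,(a-2j)!\,(a-4j)!\,(11j)!}.\]
Modulo $t^{20}$, this agrees with the regularized quantum period of a smooth cubic fourfold. That variety has the mirror
\[\frac{(1+x+y)^3}{xyzw}+z+w,\]
which satisfies the Calabi--Yau condition. By Theorem \ref{thm:four}, there is no way to deform it with $q$ that keeps both this condition and the period of $X_4$.
\end{eg}

\end{document}
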